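\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ez}{\widetilde E_0}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{How to beat the quantum sphere-packing bound\\ with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When bits arrive steadily and each has a deadline, feedback lets a
classical channel be far more reliable than the sphere-packing bound
allows for block codes. On a quantum channel the receiver must measure in
order to have anything to report, and measuring can destroy information
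that it has not yet decoded. This paper finds the exact tradeoff between
rate and reliability with delay, at high rates, for every
finite-dimensional quantum channel with feedback.

The answer is single-letter. If $I_\eta$ is the channel's sandwiched
R\'enyi mutual information of order $1/(1+\eta)$, the optimal exponent at
rate $I_\eta$ is $\eta I_\eta$. The converse holds for $0<\eta\le1$, even
with unlimited quantum feedback and a known deadline. For all $\eta$ below
an explicit threshold it is met by codes that do not know the deadline and
need no zero-error capacity. For classical-quantum channels, classical
feedback is enough. The Petz R\'enyi information, which gives the exact
high-rate block exponent of those channels, gives the wrong answer for
delay.
\end{abstract}

\section{Introduction}

A reliability function says how much error protection can be bought with a
given amount of waiting. Sahai \cite{beat,why} showed that once feedback
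is present, the answer depends on whether the waiting is measured by block
length or by the deadline of each bit. For deadlines, the sphere-packing
bound is replaced by the much larger {\em focusing bound}. It is attained
when the channel has positive zero-error capacity. For other channels, the
code in \cite{beat} reserves a fraction of the channel uses for flow
control. It beats the sphere-packing bound, but the reservation keeps it
below the focusing bound.

This paper asks the same question about quantum channels. Two things make
it harder. First, the block reliability function of a general quantum
channel is not known, with or without shared entanglement, so there is no
tight block bound to start from. Second, feedback helps with delay because
the transmitter can slow down when the receiver is having trouble. A
classical receiver can check for trouble as often as it likes. A quantum
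receiver disturbs its state with every check, and one premature attempt to
read a message can ruin all that it has accumulated.

Nevertheless the problem has an exact solution at high rates. For every
channel the optimal exponent with delay follows the curve
\begin{equation}\label{eq:curve}
 R=I_\eta,\qquad E=\eta I_\eta ,
\end{equation}
where $I_\eta$ is the sandwiched R\'enyi mutual information of one channel
use. Theorem~\ref{thm:converse} is the converse and
Theorem~\ref{thm:achieve} is the matching achievability result. For a
classical channel, (\ref{eq:curve}) is the focusing bound in the
parametric form of \cite{beat}, so the loss from flow control disappears
at high rates there too. For channels with noncommuting outputs,
(\ref{eq:curve}) can be strictly below the curve that the quantum
sphere-packing bound suggests.

The main new tools are a converse that stops at the first error, a
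sequential measurement that can keep asking whether decoding is possible
yet, and a way of reading out a tentative decision slowly enough that a
wrong one does limited harm. Section~\ref{sec:review} reviews what is
needed from earlier work, Section~\ref{sec:converse} proves the bound, and
Section~\ref{sec:code} builds the codes.

\section{Review}\label{sec:review}

All systems are finite-dimensional, logarithms are natural, and $\one$ is
the identity operator. The channel $\N$ maps system $A$ to system $B$, and
its output is assumed to depend on its input. It is {\em
classical-quantum} if $\N(X)=\sum_x\langle x|X|x\rangle\,\varrho_x$ for
some states $\varrho_x$.

\subsection{Block coding}

For classical channels, feedback does not let block codes exceed the
sphere-packing exponent \cite{nakiboglu}. Zong \cite{zong} has recently
characterized the block exponent with feedback at all rates.

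For classical-quantum channels without feedback, Dalai \cite{dalai} proved
the sphere-packing bound
\[
 E_{sp}(R)=\sup_{\eta>0}\,[E_0(\eta)-\eta R],\qquad
 E_0(\eta)=\max_P\,-\ln\tr\Big(\sum_xP(x)\varrho_x^{1/(1+\eta)}\Big)^{1+\eta}.
\]
Here $E_0(\eta)/\eta$ is the {\em Petz} R\'enyi information of order
$1/(1+\eta)$. Renes \cite{renes} and Li and Yang \cite{liyang} showed that
the bound is tight above the critical rate.

For a general channel, the capacity with quantum feedback equals the
entanglement-assisted capacity $C$ \cite{bsst,bowen}. Less is known about
exponents. The Petz information of the channel can be superadditive
\cite{chengberta}. Beigi and Tomamichel \cite{bt} proved a random-coding
bound in terms of the sandwiched information used below, and noted that
for block codes it is not tight even on pure-state channels.

\subsection{Non-block codes}

The following definitions adapt those of \cite{beat}.

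\begin{definition}
At rate $R>0$, iid fair bits $b_1,b_2,\ldots$ arrive at the sender, with
$b_i$ available from channel use $t_i=\lceil i\ln2/R\rceil$ onward. In a
{\em feedback code}, the two parties start from any shared state that is
independent of the bits. At each time the sender applies a quantum
operation to her memory and the available bits, and produces a channel
input. The receiver applies an instrument to the channel output and his
memory. It produces classical estimates of the bits, and a system of any
finite dimension that reaches the sender noiselessly before the next
channel use.
\end{definition}

\begin{definition}
Let $p_i(d)$ be the probability that the estimate of $b_i$ made at time
$t_i+d$ is wrong. Let $\epsilon_d$ be the infimum of $\sup_ip_i(d)$ over
feedback codes. The {\em fixed-delay reliability} is
$E_{fd}(R)=\limsup_{d\to\infty}-\frac1d\ln\epsilon_d$. The {\em anytime
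reliability} $E_{any}(R)$ is the supremum of the $\alpha$ for which a
single code has $\sup_{i,d}e^{\alpha d}p_i(d)<\infty$.
\end{definition}

Clearly $E_{any}\le E_{fd}$. For classical channels, anytime reliability
is the quantity that governs stabilization of unstable plants \cite{sm}.
For symmetric classical channels the focusing bound is the curve
$R=E_0(\eta)/\eta$, $E=E_0(\eta)$. The code of \cite{beat} attains this
curve with $E_0(\eta)$ replaced by $(1/E_0(\eta)+1/E_0(1))^{-1}$. A later
anytime code for the binary symmetric channel is given in \cite{lkj}.

\subsection{The sandwiched Gallager function}

Fix $0<\eta\le1$ and put $\beta=1/(1+\eta)$, so that $\eta\beta=1-\beta$.
The sandwiched R\'enyi divergence of order $\beta$ \cite{mdsft,wwy} is
$-\frac1{1-\beta}\ln Q$, where for positive semidefinite $\rho,\sigma$,
\[
 Q(\rho\|\sigma)=\tr\big(\sigma^{\eta/2}\rho\,\sigma^{\eta/2}\big)^\beta .
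\]
With $\varphi$ ranging over pure states of $A'A$, where $A'$ is a copy of
$A$, and $\omega$ over states of $B$, define
\begin{equation}\label{eq:I}
 e^{-(1-\beta)I_\eta}
 =\min_\varphi\max_\omega Q\big(\N(\varphi)\,\|\,\varphi_{A'}\otimes\omega\big),
 \qquad \Ez(\eta)=\eta I_\eta .
\end{equation}
The function $I_\eta$ is positive, continuous and nonincreasing, and it
tends to $C$ as $\eta\to0$ \cite{mdsft,ht}. For classical channels $\Ez$
is Gallager's function. The proofs use the following published facts.

\begin{itemize}
\item[F1.] $Q$ does not decrease when a channel is applied to both
arguments \cite{fl}. In particular
$Q(\rho\|\sigma)\le(\tr\rho)^\beta(\tr\sigma)^{1-\beta}$.

\item[F2.] For $1\le p\le2$ and any matrix $K$, the map
$X\mapsto\tr(K^\dagger X^pK)^{1/p}$ is convex on positive semidefinite
matrices \cite[Theorem 1.1]{cl}.

\item[F3.] For a state $\rho$ of $A'B$, the maximum of
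$Q(\rho^{\otimes c}\|\rho_{A'}^{\otimes c}\otimes\omega)$ over all states
$\omega$ of $B^{\otimes c}$ is the $c$-th power of its value for $c=1$
\cite[Lemma 7]{ht}.

\item[F4.] There is a permutation-invariant state $\omega_c>0$ of
$B^{\otimes c}$ such that every permutation-invariant state is at most
$g_c\omega_c$. Both $g_c$ and the number $v_c$ of distinct eigenvalues of
$\omega_c$ are bounded by polynomials in $c$ \cite[Lemma 1]{ht}.

\item[F5.] For states $\rho,\sigma$ there is a projector $\Pi$ with
$\tr\rho\Pi+\tr\sigma(\one-\Pi)\le\tr\rho^{1/2}\sigma^{1/2}$
\cite{audenaert}.
\end{itemize}
The operator monotonicity and concavity of $X\mapsto X^s$ for
$0\le s\le1$ are also used.

\section{The focusing bound for quantum channels}\label{sec:converse}

\subsection{Stopping at the first error}

The converse compares the real channel with a useless one that discards
its input and emits a fixed state $\omega$. The first step is to limit how
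fast any interactive protocol can tell the two apart. The lemma below
follows the argument of Cooney, Mosonyi and Wilde \cite{cmw} for orders
above one. Li and Xu \cite{lixu} prove the closely related additivity of
$I_\eta$.

\begin{lemma}\label{lem:step}
Let $q=e^{-(1-\beta)I_\eta}$. There is a state $\omega$ such that, for
every system $S$ and all positive semidefinite $\rho,\sigma$ on $SA$,
\[
 Q\big(\N(\rho)\,\|\,\sigma_S\otimes\omega\big)\ \ge\ q\,Q(\rho\|\sigma).
\]
\end{lemma}

\pf Let $\Gamma$ be the unnormalized Choi operator of $\N$. Up to an
isometry on the reference system, a pure input is
$(\mu^{1/2}\otimes\one)\sum_i|ii\rangle$ for a state $\mu$. The objective
in (\ref{eq:I}) is then
$\tr[\Gamma^{1/2}(\mu^{1+\eta}\otimes\omega^\eta)\Gamma^{1/2}]^\beta$.
This is continuous, convex in $\mu$ by F2, and concave in $\omega$ because
$\eta\le1$. By the minimax theorem there is an $\omega$ with
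\begin{equation}\label{eq:center}
 Q\big(\N(\varphi)\,\|\,\varphi_S\otimes\omega\big)\ge q
\end{equation}
for all pure $\varphi$ on $SA$. Purification and F1 extend
(\ref{eq:center}) to mixed $\varphi$.

Put $X=\sigma_S^{\eta/2}\rho\,\sigma_S^{\eta/2}$ and
$z=\tr X_S^\beta=Q(\rho_S\|\sigma_S)$. By F1, $z\ge Q(\rho\|\sigma)$, so
we may assume $z>0$. With powers taken on the support,
$\varphi=z^{-1}X_S^{(\beta-1)/2}XX_S^{(\beta-1)/2}$ is a state with
$\varphi_S=X_S^\beta/z$ and
$\varphi_S^{\eta/2}\varphi\,\varphi_S^{\eta/2}=z^{-1/\beta}X$. For this
state the left side of (\ref{eq:center}) is
$z^{-1}Q(\N(\rho)\|\sigma_S\otimes\omega)$. \done

The classical focusing bound is obtained by treating one long interval as
a block code. Here all the deadlines are used together. Over the useless
channel the first missed deadline comes almost at once, while over the
real channel it is unlikely to come at any given time. The time of the
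first error is thus a measurement that separates the two channels, and
Lemma~\ref{lem:step} limits how well it can do so.

\begin{theorem}\label{thm:converse}
If $0<\eta\le1$ and $R>I_\eta$, there is a $\kappa>0$ such that
$\epsilon_d\ge\kappa\,e^{-\Ez(\eta)d}$ for every $d$. In particular
$E_{fd}(R)\le\Ez(\eta)$.
\end{theorem}

\pf Fix a code with $\sup_ip_i(d)\le\epsilon$ and a horizon $T>d$. Run
the code over $\N$, and also over the useless channel with the $\omega$ of
Lemma~\ref{lem:step}. In both experiments a referee holds a classical copy
of the bits, checks the estimate of $b_i$ at time $t_i+d$, and halts at
the first error.

Let $\rho_t$ and $\sigma_t$ be the unnormalized states of all systems in
the two experiments, on the event that there is no halt by time $t$. Let
$P_t$ and $P'_t$ be the probabilities of halting at time $t$. Apart from
the channel use, both experiments apply the same operations. Since $Q$ is
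additive over the referee's two outcomes, Lemma~\ref{lem:step} and F1 give
\[
 Q(\rho_t\|\sigma_t)+P_t^\beta(P'_t)^{1-\beta}\ \ge\
 q\,Q(\rho_{t-1}\|\sigma_{t-1}).
\]
The experiments start in the same state, so iterating gives
\begin{equation}\label{eq:stop}
 1\le q^{-T}(\tr\sigma_T)^{1-\beta}
   +\sum_{t=d+1}^Tq^{-t}P_t^\beta(P'_t)^{1-\beta}.
\end{equation}
The sum starts at $d+1$ because no deadline comes earlier.

Over the useless channel nothing passes from sender to receiver, so the
estimates are independent of the bits. Exactly
$\lfloor R(t-d)/\ln2\rfloor$ bits are due by time $t\ge d$. Hence
$\tr\sigma_t\le2e^{-R(t-d)}$, and also $P'_t\le\tr\sigma_{t-1}$. At most
$\nu=1+R/\ln2$ bits are due at any one time, so $P_t\le\nu\epsilon$.
Because $R>I_\eta$, the first term of (\ref{eq:stop}) vanishes as
$T\to\infty$, leaving
\[
 1\le(\nu\epsilon)^\beta e^{(1-\beta)I_\eta d}
   \sum_{m\ge1}\big(2e^{I_\eta m-R(m-1)}\big)^{1-\beta}.
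\]
The series converges and does not depend on $d$ or on the code. Solving
for $\epsilon$ proves the theorem, since $(1-\beta)/\beta=\eta$. \done

\subsection{The pure-state example}\label{sec:example}

Consider the classical-quantum channel with the two outputs
$|\psi_\pm\rangle=\sqrt p\,|0\rangle\pm\sqrt{1-p}\,|1\rangle$, where
$\frac12<p<1$. Let $\bar\varrho=\mathrm{diag}(p,1-p)$ and let $h_t$ be its
R\'enyi entropy of order $t$.

For any classical-quantum channel, $\N(\varphi)$ is obtained from some
$\sum_xP(x)|x\rangle\langle x|\otimes\varrho_x$ by a channel on $A'$. By
F1 it is therefore enough in (\ref{eq:I}) to use
\begin{equation}\label{eq:cqinput}
 |\varphi\rangle=\sum_x\sqrt{P(x)}\,|xx\rangle .
\end{equation}
Here the objective becomes
$\sum_\pm P(\pm)\langle\psi_\pm|\omega^\eta|\psi_\pm\rangle^\beta$. It
equals $(\tr\bar\varrho\,\omega^\eta)^\beta$ when $\omega$ is diagonal,
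and it is at most that when $P$ is uniform. H\"older's inequality then
gives, for $\eta<1$,
\[
 I_\eta=h_{1/(1-\eta)},\qquad\text{whereas}\qquad E_0(\eta)/\eta=h_{1+\eta}.
\]
At rate $R=h_t$ with $t>1$, inserting the Petz function into the classical
focusing formula predicts the exponent $(t-1)R$.
Theorem~\ref{thm:converse} allows only $(t-1)R/t$. So the prediction is
too large by at least the factor $t$, even though the Petz function is
exactly right for high-rate block codes.

\section{Reading a quantum stream without destroying it}\label{sec:code}

The codes need only one physical resource for flow control, namely an
input that looks different from ordinary traffic. Its quality is measured
by
\[
 \gamma=\min_\mu\max_{\mu'}\,-\ln\tr\big[\N(\mu)^{1/2}\N(\mu')^{1/2}\big],
\]
where $\mu,\mu'$ are states of $A$. By compactness $\gamma>0$. Call
$\eta\in(0,\frac12)$ {\em admissible} if
\begin{equation}\label{eq:admissible}
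 16\,\Ez(\eta)\le(1-2\eta)\gamma ,
\end{equation}
or if $\N$ has two inputs whose outputs are orthogonal. Since
$\Ez(\eta)\le\eta C$, all small $\eta$ are admissible. For the rest of the
section fix an admissible $\eta$, and write $I=I_\eta$ and $E=\eta I$.

\subsection{Chunks and alarms}

Channel uses are grouped into chunks of length $c$. Each chunk carries
either a letter $u$ or an alarm. The operators $Y_u$ below play the role
of likelihood ratios, as in \cite{bt}. The construction combines dense
coding on a type class \cite{bsst} with the pinching method of \cite{ht}.

\begin{lemma}\label{lem:chunk}
Using $c$ channel uses and fresh entanglement, the sender can leave the
receiver with any of a finite family of states $\rho_u$, or with an alarm
state $\rho_!$. There are operators $Y_u\ge\one/2$ and a projector $\Pi_!$
such that, for uniformly random $u$,
\[
 \E Y_u\le\one,\quad
 \E\tr\rho_uY_u^{-\eta}\le e^{-cE+o(c)},\quad
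 \E\tr\rho_u\Pi_!\le\delta,\quad
 \tr\rho_!(\one-\Pi_!)\le\delta ,
\]
where $\delta=e^{-c\gamma+o(c)}$. If two inputs have orthogonal outputs,
one can take $\delta=0$. Classical-quantum channels need no entanglement.
\end{lemma}

\pf Let $\varphi=\sum_i\sqrt{P(i)}|ii\rangle$ be the Schmidt
decomposition of an optimizer in (\ref{eq:I}). Let $\mathcal T$ be the
most likely type class under $P^{\otimes c}$. Its probability is
$p_c=e^{-o(c)}$. Let $\Pi$ project $A'^{\otimes c}$ onto the span of
$\mathcal T$, and call this subspace $S$. Sending half of the maximally
entangled state on $\mathcal T$ leaves the receiver with
$\rho=\Pi\,\N(\varphi)^{\otimes c}\,\Pi/p_c$. Put
\[
 \sigma=\frac{\Pi}{|\mathcal T|}\otimes\omega_c
       =\frac{\Pi\varphi_{A'}^{\otimes c}}{p_c}\otimes\omega_c .
\]
Let $\rho'$ be the pinching of $\rho$ to the eigenspaces of $\sigma$, and
let $z=\tr\rho'^\beta\sigma^{1-\beta}$. Compressing a positive operator
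$X$ by a projector does not increase $\tr X^\beta$. Applying this to each
eigenspace, then to $\Pi$, and then using F3,
\[
 z\le v_c\,Q(\rho\|\sigma)
  \le\frac{v_c}{p_c}\,Q\big(\N(\varphi)^{\otimes c}\,\|\,
     \varphi_{A'}^{\otimes c}\otimes\omega_c\big)
  \le e^{-c(1-\beta)I+o(c)} .
\]
Define $Y=\rho'^\beta\sigma^{-\beta}/(g_cz)$. The state
$\xi=\rho'^\beta\sigma^{1-\beta}/z$ is permutation-invariant, so F4 gives
\begin{equation}\label{eq:twirl}
 \tr_SY/|\mathcal T|=g_c^{-1}\omega_c^{-1/2}(\tr_S\xi)\,\omega_c^{-1/2}\le\one .
\end{equation}
Put $\widehat Y=(\one+Y)/2$. It commutes with $\sigma$ and $\rho'$, so
\begin{equation}\label{eq:moment}
 \tr\rho\widehat Y^{-\eta}=\tr\rho'\widehat Y^{-\eta}
 \le(2g_cz)^\eta\tr\rho'^{1-\beta\eta}\sigma^{\beta\eta}
 =(2g_c)^\eta z^{1+\eta}\le e^{-cE+o(c)}.
\end{equation}
Let $U_u$ range over the Weyl unitaries on $S$. By applying the transpose
of $U_u$ to her half, the sender produces $\rho_u=U_u\rho U_u^\dagger$.
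Take $Y_u=U_u\widehat YU_u^\dagger$. The average of $U_uYU_u^\dagger$ is
$\one\otimes\tr_SY/|\mathcal T|$, so (\ref{eq:twirl}) and
(\ref{eq:moment}) give the first two claims. For a classical-quantum
channel use (\ref{eq:cqinput}). Then $\rho$ and $\widehat Y$ are block
diagonal over $u\in\mathcal T$. Send the string $u$ itself and let $Y_u$
be the corresponding block of $\widehat Y$. The same two equations give
the claims.

In either case the average state of $B^{\otimes c}$ is at most
$\N(\varphi_A)^{\otimes c}/p_c$. For the alarm, send $\mu'^{\otimes c}$,
where $\mu'$ attains the maximum in the definition of $\gamma$ for
$\mu=\varphi_A$. Then F5 supplies $\Pi_!$. If two inputs have orthogonal
outputs, use $c-1$ channel uses for the letter and one to say whether
there is an alarm. \done

\subsection{Asking repeatedly whether decoding is possible}

Two operator inequalities are needed. The first is from \cite{bt}. For
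$X>0$ and $W\ge0$,
\begin{equation}\label{eq:drop}
 (X+W)^{-1}W(X+W)^{-1}\le X^{-1}WX^{-1}.
\end{equation}
With $D=X^{-1/2}WX^{-1/2}$, this is just $D(\one+D)^{-2}\le D$. The second
bounds the damage done by a measurement.

\begin{lemma}\label{lem:damage}
Fix $X>0$ and $0\le\theta<1$. Let $K_1,\ldots,K_m$ be random operators
with $\E\sum_sK_s^\dagger K_s\le\lambda\one$. Then, with each power taken
on the range of $K_s$,
\[
 \E\sum_sK_s^\dagger(K_sXK_s^\dagger)^{-\theta}K_s
 \ \le\ m^\theta\lambda^{1-\theta}X^{-\theta}.
\]
\end{lemma}

\pf By the polar decomposition of $K_sX^{1/2}$, the $s$-th term equals
\[
 X^{-1/2}\big(X^{1/2}K_s^\dagger K_sX^{1/2}\big)^{1-\theta}X^{-1/2}.
\]
By operator concavity and monotonicity, the expected sum is at most
$mX^{-1/2}(\lambda X/m)^{1-\theta}X^{-1/2}$. \done

Now let $\M$ be a finite message set and $x\in\M$ the true message. The
receiver holds a memory, together with operators $Z_m>0$ on it such that
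$\sum_mZ_m\le\one$. He takes in chunks $j=1,2,\ldots$, where chunk $j$ is
in state $\rho^{(j)}$ and comes with known operators $Y^{(j)}_m>0$. The
chunks and their operators are random and independent over $j$, and
\begin{equation}\label{eq:wrongwords}
 \E\big[Y_m^{(j)}\,\big|\,\rho^{(j)},Y_x^{(j)}\big]\le\one
 \qquad(m\ne x).
\end{equation}
Operators are extended by the identity on later chunks. For a threshold
$\Theta\ge1$ define
\begin{gather*}
 X_{m,j}=\Theta^{-1}Z_m\otimes Y_m^{(1)}\otimes\cdots\otimes Y_m^{(j)},\qquad
 S_j=\sum_mX_{m,j},\qquad H_j=\one+S_1+\cdots+S_j,\\
 M_{j,m}=\int_0^1(H_{j-1}+tS_j)^{-1}X_{m,j}(H_{j-1}+tS_j)^{-1}dt,\qquad
 V_j=\sum_m|m\rangle\otimes M_{j,m}^{1/2}.
\end{gather*}
Differentiating $(H_{j-1}+tS_j)^{-1}$ in $t$ shows that
$V_j^\dagger V_j=H_{j-1}^{-1}-H_j^{-1}$. So the Kraus operators
\[
 H_j^{-1/2}H_{j-1}^{1/2}\quad(\text{continue}),\qquad
 V_jH_{j-1}^{1/2}\quad(\text{stop})
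\]
define a measurement, which the receiver makes after chunk $j$. Call this
procedure a {\em search}. The products telescope. Continuing through step
$j$ has overall Kraus operator $H_j^{-1/2}$, and stopping at step $j$ has
overall Kraus operator $V_j$. After a stop, the register $|m\rangle$ holds
a guess that has not been measured.

\begin{lemma}\label{lem:search}
For $j\ge1$ and $0\le\theta\le1$:
\begin{enumerate}
\item $V_j^\dagger V_j\le H_{j-1}^{-1}\le X_{x,j-1}^{-\theta}$.
\item If $K=PV_j$ for a projector $P$, then
$\sum_mKX_{m,j-1}K^\dagger\le\one$.
\item $\E'\sum_{m\ne x}M_{j,m}\le(j/\Theta)\one$, where $\E'$ is
expectation conditional on all the $\rho^{(i)}$ and $Y_x^{(i)}$.
\end{enumerate}
\end{lemma}

\pf We have $H_{j-1}\ge\one$ and $H_{j-1}\ge S_{j-1}\ge X_{x,j-1}$. For
$j=1$ this holds because $S_0\le\one/\Theta$. Thus
$H_{j-1}^{-1}\le H_{j-1}^{-\theta}\le X_{x,j-1}^{-\theta}$, which proves
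part 1. Also $K^\dagger K\le H_{j-1}^{-1}\le S_{j-1}^{-1}$, so
$\|KS_{j-1}^{1/2}\|\le1$. This is part 2.

For part 3, put $W_i=\sum_{m\ne x}X_{m,i}$ and $G=H_{j-1}+tX_{x,j}$. By
(\ref{eq:drop}), the integrand for $\sum_{m\ne x}M_{j,m}$ satisfies
\[
 (G+tW_j)^{-1}W_j(G+tW_j)^{-1}\le G^{-1}W_jG^{-1}.
\]
The operator $G$ does not involve the $Y_m^{(j)}$ with $m\ne x$. Averaging
over them gives at most $G^{-1}W_{j-1}G^{-1}$. If $j=1$ this is at most
$\one/\Theta$. If $j>1$, write $G=G_0+W$, where
$W=W_1+\cdots+W_{j-1}$ and $G_0\ge\one$ involves only the true message. A
second use of (\ref{eq:drop}) gives
\[
 G^{-1}W_{j-1}G^{-1}\le G^{-1}WG^{-1}\le G_0^{-1}WG_0^{-1},
\]
and $\E'W\le(j-1)\one/\Theta$ by (\ref{eq:wrongwords}). \done

The bound in part 1 involves only the true message. So the earlier
measurements cost nothing beyond the single factor $\Theta$.

\subsection{The $(n,c,\Theta)$ family of codes}

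A search sometimes stops too early. Measuring the whole guess would then
waste a whole message, and a threshold high enough to make that negligible
would cost rate. Instead the guess is read one short symbol at a time. The
sender objects to a wrong symbol with an alarm, and she confirms a right
one by sending a chunk of the {\em next} message. Confirmation phases go
back to Yamamoto and Itoh \cite{yi}, and confirmation by carrying on with
the data to Kudryashov \cite{kud}.

Let $n$ be a multiple of $4$ and $h=\lceil4Ic/\ln2\rceil\ln2$. Identify
$\M$ with a Reed--Solomon code of length $n$ and dimension $n/4$ over the
field of size $e^h\ge n$. Then $e^{nIc}\le|\M|\le2^ne^{nIc}$. Time is
divided into {\em epochs}. In each epoch the sender has a current message
$x$ and a next message $x^+$.

\begin{itemize}
\item For every chunk the receiver draws fresh independent uniform letters
$u(m)$, $m\in\M$, and feeds them back. A chunk for message $m$ carries
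$u(m)$. The operators that come with the chunk are the $Y_{u(m)}$. All
measurement outcomes are also fed back.

\item The epoch begins with $n$ chunks stored during the previous epoch.
Searches consume these first. After that, the sender transmits fresh
chunks for $x$ as they are needed.

\item The epoch consists of {\em attempts}. Each attempt starts with a
search. The first has a trivial memory and $Z_m=1/|\M|$.

\item When the search stops, the receiver measures the symbol of the guess
in the first position for which no symbol has been accepted yet. If it
agrees with that symbol of $x$, the sender transmits a chunk for $x^+$.
Otherwise she transmits the alarm. The receiver tests this chunk with
$\Pi_!$.

\item If no alarm is heard, the symbol is accepted. The chunk is stored
for the next epoch, with its operators compressed to the range of
$\one-\Pi_!$. The receiver goes on to measure the next symbol.

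\item If an alarm is heard, the chunk is discarded and the attempt is
aborted. Symbols already accepted are kept. Suppose the search stopped at
step $j$ and the string $s$ was measured during this attempt. Let $P_s$
project onto the guesses consistent with $s$, and put $K=P_sV_j$. The next
attempt uses the post-measurement state as its memory, on the range of
$K$, with
\[
 Z_m=KX_{m,j-1}K^\dagger .
\]
These are positive definite on that range, and their sum is at most $\one$
by Lemma~\ref{lem:search}.

\item The epoch ends when $n$ symbols have been accepted. The decision is
the codeword nearest to them, and both parties know it.
\end{itemize}

A stored chunk is {\em corrupt} if it is really an alarm that went
unheard. All other stored or fresh chunks are {\em sound}. Let $N$ be the
number of corrupt chunks that the epoch inherits and $N'$ the number that
it stores. Then $N'$ is also the number of wrong symbols accepted. If the
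searches consume $J$ chunks and $F$ alarms are heard, the epoch lasts
\[
 T=\max(J,n)+F\quad\text{chunks}.
\]

\subsection{How long an epoch takes}

Fix $R<I$. Choose $\zeta$ with $1<\zeta<\min(I/R,\frac{33}{32})$ and any
$\alpha$ with $E/\zeta<\alpha<E$. Set
\[
 a=e^{\alpha c},\qquad\Lambda=e^{12Ec},\qquad
 \Theta=e^{\vartheta c},\quad\vartheta=\frac{6E}{1-2\eta},\qquad
 L=\lceil\zeta nc\rceil .
\]
Fix $n$ so large that $n(\zeta\alpha-E)>\alpha+\eta\vartheta$. The chunk
length is chosen last. As $c\to\infty$,
\begin{equation}\label{eq:small}
 \delta\Lambda e^{\eta h}\to0,\qquad
 a^2\delta\Theta^\eta\to0,\qquad
 a^2e^{\eta h}\Theta^{2\eta-1}\to0 .
\end{equation}
Indeed the three exponents are $16E-\gamma$,
$2\alpha+\eta\vartheta-\gamma<3E/(1-2\eta)-\gamma$, and $2\alpha-2E$. The
first two are negative by (\ref{eq:admissible}), and they do not matter
when $\delta=0$.

The {\em history} at the start of an epoch consists of the source bits and
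all earlier measurement outcomes. It determines which stored chunks are
corrupt. It does not include the letters drawn for those chunks.

\begin{lemma}\label{lem:epoch}
Let $\chi=1$ if the decision is wrong and $\chi=0$ otherwise. For all
large $c$, any messages $x,x^+$, and conditional on any history,
\[
 \E\big[a^{T+N'}e^{4\alpha L\chi}\big]\le\tfrac12\,e^{\alpha L}a^N .
\]
\end{lemma}

\pf {\em The chunks.} List the stored chunks, followed by an infinite
supply of fresh ones. A stored chunk has influenced the history only
through its own alarm test, and that test does not depend on the letters
$u(m)$ with $m\ne x$. So, given the history, the chunks are independent
and satisfy (\ref{eq:wrongwords}). Every sound chunk has
\[
 \E\tr\rho^{(i)}(Y_x^{(i)})^{-\eta}\le e^{-cE+o(c)}.
\]
For fresh chunks this is Lemma~\ref{lem:chunk}. For stored ones, apply
Lemma~\ref{lem:damage} to the single operator $\one-\Pi_!$, and note that
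conditioning on passing the test costs at most $1/(1-\delta)$. For a
corrupt chunk the same expectation is at most $2$, because
$Y_x^{(i)}\ge\one/2$.

The argument is run twice, with $\theta=\eta$ and with $\theta=0$. For
$\theta=\eta$, give chunk $i$ the weight $w_i=a$ if it is sound and
$w_i=\frac14$ if it is corrupt. For $\theta=0$, let every $w_i=\frac12$.
In both cases, for large $c$,
\begin{equation}\label{eq:weights}
 w_i\le a,\qquad w_i\,\E\tr\rho^{(i)}(Y_x^{(i)})^{-\theta}\le\tfrac12 .
\end{equation}
At any point in the epoch, let $\Omega$ be the product of the weights of
the chunks consumed, a factor $a$ for each alarm heard, and a factor
$\Lambda$ for each wrong symbol accepted. At the start of an attempt, with
the memory in the normalized state $\tau$, put $D=\tr\tau Z_x^{-\theta}$.
Let $\Phi_r$ be the expectation of $\Omega D$ at the start of attempt $r$,
counting zero if there is no such attempt. Thus $\Phi_1=|\M|^\theta$.

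{\em One attempt.} Condition on everything up to the start of an attempt.
The unused chunks are independent of this. Renumber them from $1$, and put
$\tau_j=\tau\otimes\rho^{(1)}\otimes\cdots\otimes\rho^{(j)}$. By
(\ref{eq:weights}),
\begin{equation}\label{eq:geom}
 w_1\cdots w_j\;\E\tr\tau_jX_{x,j-1}^{-\theta}\le a\Theta^\theta\,2^{1-j}D .
\end{equation}
The alarm tests act on separate chunks with fresh letters. Given the
measured symbols, each test errs with probability at most $\delta$,
independently of the others and of the memory.

Suppose that the search stops at step $j$ and the attempt is aborted after
a string $s$ of length $\ell$. Let $K_s=P_sV_j$. The probability of $j$
and $s$, multiplied by the next value of $D$, is
\begin{equation}\label{eq:nextD}
 \tr\tau_jK_s^\dagger(K_sX_{x,j-1}K_s^\dagger)^{-\theta}K_s ,
\end{equation}
apart from the probability of the alarm-test outcomes. Group the strings
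by $\ell$ and by the set $\Delta\subseteq\{1,\ldots,\ell\}$ of places
where they disagree with $x$. There are at most $2^{n+1}$ groups. In each,
apply Lemma~\ref{lem:damage} to (\ref{eq:nextD}) under $\E'$, for which
$\tau_j$ and $X_{x,j-1}$ are fixed.

\begin{itemize}
\item If $\Delta$ is empty, there is one string and $\lambda=1$ is valid.
The alarm was false, which has probability at most $\delta$. Including its
weight, the group contributes at most
$a\delta\tr\tau_jX_{x,j-1}^{-\theta}$.

\item If $\Delta$ is not empty, then
$\sum_sK_s^\dagger K_s\le\sum_{m\ne x}M_{j,m}$, so $\lambda=j/\Theta$ is
valid by Lemma~\ref{lem:search}. Let $g$ be the number of elements of
$\Delta$ below $\ell$. The group has at most $e^{(g+1)h}$ strings. It
requires $g$ unheard alarms, which have probability at most $\delta^g$ and
weight $\Lambda^g$. The group contributes at most
\[
 a\,e^{\theta h}(\delta\Lambda e^{\theta h})^g(j/\Theta)^{1-\theta}
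 \tr\tau_jX_{x,j-1}^{-\theta}
 \ \le\ a\,e^{\theta h}\,j\,\Theta^{\theta-1}\tr\tau_jX_{x,j-1}^{-\theta}.
\]
\end{itemize}
Multiply by $w_1\cdots w_j$, use (\ref{eq:geom}), and sum over $j$. Since
$\sum_jj2^{1-j}=4$,
\[
 \Phi_{r+1}\le2^{n+3}a^2\max\big(\delta\Theta^\theta,\,
   e^{\theta h}\Theta^{2\theta-1}\big)\,\Phi_r\le\tfrac12\Phi_r
\]
for large $c$, by (\ref{eq:small}).

For $\theta=\eta$, part 1 of Lemma~\ref{lem:search} and (\ref{eq:geom})
show that every search stops almost surely. Also $\Omega D\ge4^{-n}$, so
$\Phi_r\to0$ shows that there are almost surely finitely many attempts.

{\em The last attempt.} A string with $g$ wrong symbols completes the
epoch with probability at most $\delta^g$, and its weight is $\Lambda^g$.
Since $\delta\Lambda\le1$, part 1 of Lemma~\ref{lem:search} and
(\ref{eq:geom}) show that attempt $r$ contributes at most
$2a\Theta^\theta\Phi_r$ to the expected final value of $\Omega$. That
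expectation is therefore at most $4a\Theta^\theta|\M|^\theta$. The two
choices of $\theta$ give
\[
 \E\big[a^{J+F}\Lambda^{N'}\big]\le(4a)^N\,4a\Theta^\eta|\M|^\eta,\qquad
 \E\big[a^{n+F}\Lambda^{N'};\,J\le n\big]\le(2a)^n\,4a .
\]
Adding these, for a constant $\kappa_n$ that depends only on $n$,
\[
 \E\big[a^T\Lambda^{N'}\big]\le\kappa_n\,a^N\,a\Theta^\eta e^{nEc}
 \le\tfrac12\,e^{\alpha L}a^N .
\]
The last step holds for large $c$ by the choice of $n$.

Finally, the Reed--Solomon code has distance $3n/4+1$, so a wrong decision
requires $N'>3n/8$. In that case
$(\Lambda/a)^{N'}\ge e^{33nEc/8}\ge e^{4\alpha L}$ for large $c$. Hence
$a^{N'}e^{4\alpha L\chi}\le\Lambda^{N'}$ always. \done

\subsection{From epochs to streams}

It remains to queue the bits and repair the rare wrong decisions. The
repair uses a backspace symbol, as in the rubber method \cite{adl}. Since
$x^+$ must be chosen before the decision on $x$ is known, two lanes are
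interleaved.

Block $j$ consists of the bits with $(j-1)L<t_i\le jL$. Odd epochs serve
the odd blocks and even epochs serve the even blocks. Because $\zeta R<I$,
for large $c$ the set $\M$ has room for every value of a block and for two
more messages, {\em backspace} and {\em idle}. Unused messages are read as
idle.

The receiver keeps a stack for each lane. He pushes decoded blocks and
pops on a decoded backspace. The $y$-th entry is his estimate of the
lane's $y$-th block, and he guesses if there is no such entry. An entry is
{\em good} if it was pushed by a correct decision and {\em bad} otherwise.
The sender chooses backspace if the stack has a bad entry. If not, she
chooses the next block needed, or idle if that block has not fully
arrived. The good entries thus lie at the bottom of the stack and are
correct. To start, a dummy epoch $0$ stores $n$ untested chunks for the
first message.

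\begin{theorem}\label{thm:achieve}
If $\eta$ is admissible and $R<I_\eta$, then $E_{any}(R)\ge\Ez(\eta)$. The
codes use only shared entanglement and classical feedback. For a
classical-quantum channel they use only classical feedback.
\end{theorem}

\pf Let $s_k$ be the time at which epoch $k$ ends and $N_k$ the number of
corrupt chunks it stores. Let $y_k$ be the number of good entries minus
the number of bad ones in its lane at that time, and $\mathcal F_k$ the
history. Set $s_{-1}=0$, $s_0=nc$, and $N_k=y_k=0$ for $k=-1,0$. The
message of epoch $k+2$ is chosen at time $s_k$. The dummy epoch also
satisfies the bound of Lemma~\ref{lem:epoch} for large $c$, since
$\zeta>1$. Applying that bound twice gives, for $k\ge-1$,
\begin{equation}\label{eq:two}
 \E\big[a^{N_{k+2}}e^{\alpha s_{k+2}+4\alpha L\chi_{k+2}}\,\big|\,\mathcal F_k\big]
 \le\tfrac14\,e^{2\alpha L}a^{N_k}e^{\alpha s_k}.
\end{equation}
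Take $0<\varepsilon<\alpha$ with $e^{2\varepsilon L}\le2$, and put
$\alpha'=\alpha-\varepsilon$. Fix a time $t\ge nc$ and define
\[
 G_k=a^{N_k}\exp(\alpha s_k-\varepsilon t-2\alpha'Ly_k),\qquad
 \bar G_k=\E[G_k;\,s_k\le t].
\]

If the message of epoch $k+2$ is not idle, then
$y_{k+2}\ge y_k+1-2\chi_{k+2}$, and (\ref{eq:two}) gives
$\E[G_{k+2}|\mathcal F_k]\le G_k/2$. If it is idle, then
$y_{k+2}\ge y_k-\chi_{k+2}$. Moreover $s_k<2L(y_k+1)$, because the lane's
next block has not arrived. In that case
$\E[G_{k+2}|\mathcal F_k]\le a^ne^{4\alpha L}e^{\varepsilon(s_k-t)}$.
Therefore
\[
 \bar G_{k+2}\le\tfrac12\bar G_k
   +a^ne^{4\alpha L}\,\E\big[e^{\varepsilon(s_k-t)};\,s_k\le t\big].
\]
Sum over $k$. Only finitely many terms are nonzero. The $s_k$ are distinct
integers, so the expectations on the right add up to at most
$1/(1-e^{-\varepsilon})$. Hence $\sum_k\bar G_k\le\kappa'$ for a constant
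$\kappa'$ that does not depend on $t$.

Let bit $i$ belong to the $y$-th block of its lane, so that $t_i>2L(y-1)$.
If its estimate at time $t$ is wrong, then $y_k\le y-1$ for the epoch $k$
of that lane with $s_k\le t<s_{k+2}$. By Markov's inequality and
(\ref{eq:two}), this has probability at most
\[
 \sum_k\E\big[e^{\alpha(s_{k+2}-t)+2\alpha'L(y-1-y_k)};\,s_k\le t\big]
 \le e^{2\alpha L}e^{-\alpha'(t-2L(y-1))}\sum_k\bar G_k
 \le\kappa'e^{2\alpha L}e^{-\alpha'(t-t_i)}.
\]
Times $t<nc$ only affect the constant. So this one code has anytime
exponent $\alpha'$, and $\alpha'$ can be made as close to $E$ as desired.
\done

\begin{corollary}\label{cor:exact}
Let $\eta_0>0$ be such that every $\eta\le\eta_0$ is admissible. If
$I_{\eta_0}<R<C$ and the equation $I_\eta=R$ has a unique solution $\eta$,
then
\[
 E_{fd}(R)=E_{any}(R)=\eta R .
\]
The solution is unique for all but countably many such $R$, and for all of
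them if $I_\eta$ is strictly decreasing.
\end{corollary}

\pf Apply Theorem~\ref{thm:achieve} just below $\eta$ and
Theorem~\ref{thm:converse} just above it, and use continuity. A monotone
function has at most countably many flat pieces. \done

The superiority to block codes is greatest near capacity. Suppose a
capacity-achieving input has mutual information variance $V>0$.
Differentiability of its R\'enyi information at order one \cite{ht} gives
$I_\eta\ge C-\eta V/2-o(\eta)$. Hence
$E_{any}(R)\ge(2C/V-o(1))(C-R)$, which is linear in the gap to capacity.
The sphere-packing exponent is generically quadratic in that gap.

In the example of Section~\ref{sec:example}, the exact exponent at $R=h_t$
is $(t-1)R/t$ for all $t$ close enough to $1$. Every output there has
diagonal $(p,1-p)$, so averaging over the two choices of alarm gives
$\gamma\ge-\ln(p^{3/2}+(1-p)^{3/2})$. For $p=0.9$ this makes $\eta=0.02$
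admissible. The corresponding rate is $0.3207$ nats, against a capacity of
$0.3251$. The optimal exponent with delay is about $6.4\times10^{-3}$,
while the sphere-packing exponent is about $2\times10^{-5}$.

\section{Conclusions}

With feedback, every finite-dimensional quantum channel has a
single-letter tradeoff between rate and delay exponent at high rates.
Knowing the deadline does not help there, and for classical-quantum
channels neither does entanglement or quantum feedback. Block length and
delay differ more on quantum channels than on classical ones, since they
are governed by different R\'enyi divergences.

The lower rates remain open. The constant $16$ in (\ref{eq:admissible})
has not been optimized. Even with perfect flow control, the analysis stops
at $\eta=\frac12$ because an aborted attempt pays for the threshold
$\Theta$ a second time, while the converse extends to $\eta=1$. It is not
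clear which side should move. The codes also rely on long-lived quantum
memory and collective measurements, and nothing is claimed about their
computational cost.

\end{document}
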